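# Parity edge-colorings of large complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunde, Milans, West and Wu proved that a strong parity edge-coloring of $K_n$ needs $2^{\lceil\lg n\rceil}-1$ colors. They conjectured that the same bound holds for parity edge-colorings, in which only paths are constrained. We prove this conjecture, and their companion conjecture for $K_{n,n}$, for all $n\ge 2^{80}$. More strongly, for such $n$ every parity edge-coloring of $K_n$ or $K_{n,n}$ with at most $2.1n$ colors is strong. This determines all optimal colorings of $K_n$ and answers a stability question of Mubayi.

## 1. Introduction

A walk in an edge-colored graph is a *parity walk* if it uses each color an even number of times. A *parity edge-coloring* (pec) has no parity path of positive length. A *strong parity edge-coloring* (spec) has no parity walk with distinct ends. The least numbers of colors in a pec and a spec of $G$ are denoted $p(G)$ and $\hat p(G)$. Every spec is a pec and every pec is proper, so $\chi'(G)\le p(G)\le\hat p(G)$.

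The *canonical coloring* of $K_{2^m}$ has vertex set $\mathbb F_2^m$ and gives $uv$ the color $u+v$.

### Previous results

Bunde, Milans, West and Wu [3, 4] proved that
$$\hat p(K_n)=2^{\lceil\lg n\rceil}-1,$$
and that every optimal spec of $K_n$ is a restriction of the canonical coloring of $K_{2^{\lceil\lg n\rceil}}$. Bradshaw, Norin and West [2] generalized the formula to $\hat p(K_{s,t})=s\circ t$. Here $s\circ t$ is the Hopf–Stiefel function, given by Plagne's formula (see [2]):
$$s\circ t=\min_{i\ge0}\,2^i\bigl(\lceil s/2^i\rceil+\lceil t/2^i\rceil-1\bigr).\tag{1}$$

Both proofs concatenate walks, an operation not available for paths. It was conjectured in [3] that
$$p(K_n)=2^{\lceil\lg n\rceil}-1\qquad\text{and}\qquad p(K_{n,n})=2^{\lceil\lg n\rceil}.$$
The first equality was proved there for $n\le16$. For $n=2^m$ and $n=2^m-1$ it follows from $p\ge\chi'$. Whether $p=\hat p$ for $K_n$ and $K_{s,t}$ is listed as open in [2], where it is also shown that $\hat p/p$ is unbounded on bipartite graphs. I know of no earlier bound $p(K_n)\ge(1+\varepsilon)n$, with fixed $\varepsilon>0$, for infinitely many $n$.

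### New results

**Theorem 1.**

(a) If $n\ge2^{80}$, then $p(K_n)=2^{\lceil\lg n\rceil}-1$, and every optimal pec of $K_n$ is a restriction of the canonical coloring of $K_{2^{\lceil\lg n\rceil}}$.

(b) If $2^{80}\le s\le t\le3s$, then $p(K_{s,t})=s\circ t$. In particular, $p(K_{n,n})=2^{\lceil\lg n\rceil}$ for $n\ge2^{80}$.

This follows from a rigidity theorem that also covers colorings far from optimal.

**Theorem 2.** Let $s\ge2^{80}$. Let $G$ be either $K_s$, in which case put $t=s$, or $K_{s,t}$ with $s\le t\le3s$. Every pec of $G$ with at most $t+1.1s$ colors is a spec.

The main tool applies to general graphs. Write $\lambda_2(G)$ for the second smallest eigenvalue of the Laplacian of $G$.

**Theorem 3.** Let $G$ have $N$ vertices, minimum degree at least $\mu>0$, and $\lambda_2(G)\ge\mu$. Consider a pec of $G$ with at most $k$ colors, and put $r=\lceil10(k/\mu)\ln N\rceil$. If $500r^5\le\mu$, then one can delete at most $500r^5$ vertices so that the remaining coloring is a spec.

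Thus a pec of $K_n$ with $O(n)$ colors becomes a spec after $O(\log^5n)$ vertices are deleted. In Section 6 we also answer Mubayi's question from [3] and show that $p(K_{s,t})=s\circ t$ for almost all pairs $(s,t)$.

The conjectures are not settled here for small $n$. By monotonicity, the conjecture for $K_n$ is reduced to the values $n=2^m+1$ with $4\le m\le79$.

Labeling vertices in a quotient of the space of parity vectors is an idea from [2, 3]. Correcting parities with disjoint switches is a known device, used for example in [1, 8]. The averaging argument in Step 1 of Section 3 follows the cut-matching game of Khandekar, Rao and Vazirani [6].

## 2. Labelings and chains

Fix a pec of $G=(V,E)$. If color $d$ appears at a vertex $x$, let $x^d$ be the other end of that edge.

For an edge set $F$, let $\pi(F)$ be the vector over $\mathbb F_2$ recording the parity of the number of edges of each color. Call $F$ *even* if $\pi(F)=0$. Let $\partial F$ be the set of vertices of odd degree in $F$. A *linear forest* is a union of vertex-disjoint paths of positive length.

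A *labeling* of $U\subseteq V$ is a map $f$ from $U$ to a finite vector space over $\mathbb F_2$. For $Z\subseteq U$ put
$$\sigma(Z)=\sum_{z\in Z}f(z).$$
The labeling is *compatible* if, for edges $uv$ of $G[U]$, the sum $f(u)+f(v)$ depends only on the color of $uv$.

If $U$ has an injective compatible labeling, then the coloring of $G[U]$ is a spec. Indeed, summing $f(u)+f(v)$ over the edges of a parity walk from $y$ to $z$ gives $f(y)+f(z)=0$.

A *chain* is a sequence $P_1,\dots,P_j$ of $j\ge2$ vertex-disjoint paths whose union is even, where $P_i$ runs from $u_i$ to $v_i$. The paths $P_1$ and $P_j$ may be single vertices, but the others may not. The *joints* of the chain are the $2j-2$ distinct vertices
$$v_1,\ u_2,v_2,\ \dots,\ u_{j-1},v_{j-1},\ u_j.$$
If the joints are labeled, the *joint sum* is the sum of their labels.

## 3. Labeling almost all vertices

**Proposition 4.** Under the hypotheses of Theorem 3, there are a set $U$ with $|V\setminus U|\le500r^5$ and a compatible labeling $f:U\to\Gamma$ with the following property. Every chain in $G$ with at most $r$ vertices and all joints in $U$ has nonzero joint sum.

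Chains consisting of two single vertices show that $f$ is injective. Hence Proposition 4 implies Theorem 3.

*Proof.* The coloring is proper, so $k\ge\mu$ and $r\ge7$.

**Step 1: a few colors connect the graph robustly.** We find a set $S$ of at most $r$ colors with this property:

> For every $Z\subseteq V$ there is $Z^+\supseteq Z$ with $|Z^+|\le3r|Z|$ such that any two vertices outside $Z^+$ are joined in $G-Z$ by a path with at most $2r$ edges, all colored from $S$.

For a color $d$, let $Q_d$ be the operator on $\mathbb R^V$ that averages the two coordinates on each edge of color $d$ and fixes all other coordinates. Its matrix is doubly stochastic. For $x\perp\mathbf 1$,
$$\sum_d\bigl(\|x\|^2-\|Q_dx\|^2\bigr)=\frac12\sum_{uv\in E}(x_u-x_v)^2\ge\frac\mu2\|x\|^2.$$
So for any matrix whose columns are orthogonal to $\mathbf 1$, some $Q_d$ multiplies its squared Frobenius norm by at most $1-\mu/(2k)$.

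Let $\Pi$ be the matrix with all entries $1/N$. Starting from $I-\Pi$, we obtain colors $d_1,\dots,d_r$ such that $M=Q_{d_r}\cdots Q_{d_1}$ satisfies
$$\|M-\Pi\|_F^2\le Ne^{-r\mu/(2k)}\le N^{-4}.$$
Every entry of $M$ is therefore at least $1/(2N)$. Put $S=\{d_1,\dots,d_r\}$.

Choose $w_0\in V$ uniformly at random. At time $i=1,\dots,r$, cross the edge of color $d_i$ at $w_{i-1}$ with probability $1/2$ if there is one, and otherwise stay. Call the new position $w_i$. Each $w_i$ is uniform, so the walk meets $Z$ with probability at most $(r+1)|Z|/N$. Also, $(w_0,w_r)$ equals any given ordered pair with probability at least $1/(2N^2)$.

Hence at most $2N(r+1)|Z|$ pairs $(u,v)\in V^2$ fail to be joined in $G-Z$ by a walk of length at most $r$ colored from $S$. For some $u$, at most $2(r+1)|Z|\le3r|Z|$ vertices $v$ fail. Let $Z^+$ be the set of these vertices. It contains $Z$, and any two vertices outside it are joined by a suitable walk through $u$, hence by a suitable path.

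**Step 2: almost all vertices are good.** Put $\tau=500r^4$. Call two distinct vertices *friends* if at least $\tau$ colors appear at both. Call a vertex *good* if it has at least $\tau$ friends.

Let $\kappa=k/\mu$ and $a=\lceil2\kappa\rceil$. Then $a<2\kappa+1\le r$ and $\binom a2<\kappa r$. If some $a$ vertices were pairwise not friends, the number of colors appearing at them would be at least
$$a\mu-\binom a2\tau>2k-\kappa r\tau\ge k,$$
which is impossible.

The friendship graph on the vertices that are not good thus has maximum degree less than $\tau$ and no independent set of size $a$. So at most $(r-1)\tau$ vertices are not good.

**Step 3: connectors.** An *$S$-path* is a path on which every color outside $S$ occurs an even number of times. Its parity vector lies in $\mathbb F_2^S$. We claim:

> If $x,y$ are distinct good vertices and $|Y|\le40r^3$, then there is an $S$-path from $x$ to $y$ with at most $7r$ vertices and no interior vertex in $Y$.

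We call such a path a *connector*. Every set $Z$ used in its construction has $|Z|\le80r^3$, so $2|Z^+|<\tau$.

Start with $Z=Y\cup\{x,y\}$. Choose distinct $x',y'\notin Z^+$ that are friends of $x,y$ respectively. Join $x'$ to $y'$ in $G-Z$ by Step 1, and add the vertices of this path to $Z$.

At least $\tau$ colors appear at both $x$ and $x'$. For at most $2|Z^+|$ of these colors $d$ does $x^d$ or $(x')^d$ lie in the new set $Z^+$. Choose any other such color $d$, and join $x^d$ to $(x')^d$ in $G-Z$ by Step 1. With the two edges of color $d$, this gives an $S$-path from $x$ to $x'$.

Add its vertices to $Z$ and join $y'$ to $y$ in the same way. The three paths form an $S$-path with at most $3(2r+1)+2\le7r$ vertices.

**Step 4: the labeling.** Call an $S$-path *short* if it has at most $15r$ vertices and its ends are distinct good vertices. A *switch* is a pair $(R,R')$ of short paths with the same ends; the two paths may overlap. Its *value* is $\pi(R)+\pi(R')$. For $X\subseteq V$, let $L(X)\le\mathbb F_2^S$ be the span of the values of all switches that avoid $X$.

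Start with $X=\varnothing$. As long as adding at most $31r^2$ vertices to $X$ can decrease $L(X)$, add them. This happens at most $r$ times. We end with $|X|\le31r^3$ and a space $L=L(X)$ such that
$$L(X\cup Y)=L\qquad\text{whenever }|Y|\le31r^2.\tag{2}$$
Let $U$ be the set of good vertices outside $X$, and let $\Gamma=\mathbb F_2^S/L$. Then
$$|V\setminus U|\le(r-1)\tau+31r^3\le500r^5<N.$$

For distinct $x,y\in U$, let $\Delta(x,y)\in\Gamma$ be the class of $\pi(P)$, where $P$ is a short path from $x$ to $y$ in $G-X$. Such a path exists by Step 3, and the class does not depend on $P$ by the definition of $L$.

Let $x,y,z\in U$ be distinct. Take a connector from $x$ to $y$ avoiding $X\cup\{z\}$. Then take a connector from $y$ to $z$ whose interior avoids $X$ and the first connector. Their union is short, so
$$\Delta(x,z)=\Delta(x,y)+\Delta(y,z).$$
Fix $o\in U$, and put $f(o)=0$ and $f(x)=\Delta(o,x)$ for $x\ne o$. It follows that
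$$\pi(P)+L=f(x)+f(y)\quad\text{for every short path }P\text{ from }x\text{ to }y\text{ in }G-X.\tag{3}$$

Suppose that $uv$ and $u'v'$ are distinct edges of $G[U]$ with the same color. They are disjoint. Take a connector from $v$ to $u'$ avoiding $X\cup\{u,v'\}$. Adding the two edges gives a short path from $u$ to $v'$ with the same parity vector. By (3), $f(v)+f(u')=f(u)+f(v')$. So $f$ is compatible.

**Step 5: chains.** Suppose that a chain $P_1,\dots,P_j$ has at most $r$ vertices, joints in $U$, and joint sum zero. Let $\ell=\dim L\le r$.

By (2), we can greedily choose switches $(R_1,R_1'),\dots,(R_\ell,R_\ell')$ in $G-X$ whose values form a basis of $L$, and which are disjoint from each other and from the chain. Indeed, at each stage at most $r+30r^2\le31r^2$ vertices must be avoided besides $X$.

Join consecutive members of the sequence
$$P_1,R_1,\dots,R_\ell,P_2,\dots,P_j$$
by connectors. Choose each interior to avoid $X$, the chain, all the switches, and all earlier connectors. There are at most $2r$ connectors, so the set to be avoided has size at most $31r^3+45r^2\le40r^3$. The result is a path $P$ of positive length.

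The chain is even, so $\pi(P)$ is the sum of the parity vectors of the connectors and the $R_i$. Apply (3) to each of these paths. The ends of each $R_i$ are counted twice, so $\pi(P)+L$ equals the joint sum, which is zero.

Thus $\pi(P)$ is the sum of the values of some of the chosen switches. Replacing $R_i$ by $R_i'$ for these switches produces a parity path, a contradiction. ∎

## 4. Sumset estimates

We use two published theorems.

**Kneser's theorem [7].** Let $A,B$ be finite nonempty subsets of an abelian group, and let $T$ be the stabilizer of $A+B$. Then $|A+B|\ge|A+T|+|B+T|-|T|$.

**Even-Zohar's theorem [5, Theorem 1].** Let $A,B$ be nonempty subsets of a finite $\mathbb F_2$-space $H$. Suppose that $A$ affinely spans $H$ and $|A|\le\frac34|H|$. Let $m$ be the largest positive integer with $|A|\le(m+1)2^{-m}|H|$, and put
$$\beta_i(w)=2^{-m}\left(\sum_{l\le i}\binom ml+w\binom{m-1}i\right).$$
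If $|B|=\beta_i(w)|H|$ with $0\le i<m$ and $w\in[-1,1]$, then $|A+B|\ge\beta_{i+1}(w)|H|$.

**Lemma 5.** Let $A$ contain $0$ and span a finite $\mathbb F_2$-space $H$, and let $\varnothing\ne B\subseteq H$.

(a) If $A+B\ne H$, then $|A+B|\ge|B|+\frac23|A|$.

(b) If $|A|\le\frac5{16}|H|$ and $\frac23|A|\le|B|\le\frac12|H|$, then $|A+B|\ge|B|+\frac65|A|$.

*Proof.* (a) Let $T$ be the stabilizer of $A+B$. If $A$ met at most two cosets of $T$, then $A+T$ would be a subspace containing $A$. This would give $A+T=H$ and so $A+B=H$. Hence $A$ meets at least three cosets, and $|A+T|-|T|\ge\frac23|A|$. Now apply Kneser's theorem.

(b) In Even-Zohar's theorem we have $m\ge4$ and
$$|A|>(m+2)2^{-m-1}|H|\ge3\cdot2^{-m}|H|.$$
Hence $2^{1-m}\le|B|/|H|\le\frac12$. With $\theta=(1+w)/2$, Pascal's identity gives
$$\beta_i(w)=2^{1-m}\left(\sum_{l<i}\binom{m-1}l+\theta\binom{m-1}i\right).$$
For $1\le i\le m-3$ these values cover the interval $[2^{1-m},1-m2^{1-m}]$, which contains $|B|/|H|$. For the corresponding $i$ and $\theta$,
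$$\frac{|A+B|-|B|}{|H|}\ge2^{1-m}\left((1-\theta)\binom{m-1}i+\theta\binom{m-1}{i+1}\right)\ge\frac{2(m-1)}{2^m}\ge\frac65\cdot\frac{m+1}{2^m}.$$
The last expression is at least $\frac65|A|/|H|$. ∎

**Lemma 6.** Let $A,B$ be nonempty subsets of a finite $\mathbb F_2$-space with $0.99|A|\le|B|\le3.1|A|$. Let $\Gamma_0$ be the span of $(A+A)\cup(B+B)$.

(a) If $|A+B|\le|B|+1.11|A|$, then $|B|\ge0.3|\Gamma_0|$.

(b) If $|A+B|\le|B|+0.11|A|$, then $|B|\ge0.6|\Gamma_0|$.

*Proof.* Translate $A$ so that it contains $0$, and let $H$ be its span. Let $B_1,\dots,B_j$ be the nonempty intersections of $B$ with cosets of $H$. Then $|\Gamma_0|\le2^{j-1}|H|$. The sets $A+B_i$ are disjoint, so $j|A|\le|A+B|$. By Lemma 5(a), each $A+B_i$ is a whole coset of $H$ or has size at least $|B_i|+\frac23|A|$.

(a) Here $j\le4$, and at most one $A+B_i$ is not a whole coset. Thus $|A+B|\ge(j-1)|H|+|A|$, which gives $|B|\ge(j-1.11)|H|$. This exceeds $0.3\cdot2^{j-1}|H|$ for $j=2,3,4$.

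If $j=1$ and $|B|<0.3|H|$, then $|A|<\frac5{16}|H|$. Lemma 5(b), applied to a translate of $B$, then contradicts the hypothesis.

(b) Here $j\le3$, and every $A+B_i$ is a whole coset. Hence $|B|\ge(j-0.11)|H|\ge0.6\cdot2^{j-1}|H|$. ∎

## 5. Proof of Theorem 2

We extend the labeling of Proposition 4 to the deleted vertices. We then show that it becomes compatible, and stays injective, after factoring out at most one vector.

If $G=K_{s,t}$, let $V_1,V_2$ be its parts, of sizes $s,t$. If $G=K_s$, put $V_1=V_2=V$. In both cases $\lambda_2(G)=s$.

Apply Proposition 4 with $\mu=s-1$ and $k=4.1s$. Since $s\le N\le4s$, we have $40\le r\le42\ln(4s)$. Also
$$500\,(42\ln(4s))^5\le10^{-4}s.$$
Indeed, at $s=2^{80}>10^{24}$ the left side is less than $500\cdot2400^5<4\cdot10^{19}$, and its ratio to $s$ decreases thereafter.

We obtain a labeling $f:U_0\to\Gamma$ with $|V\setminus U_0|\le10^{-4}s$. The sets $U$ and $W$ chosen below arise by deleting at most $2700$ vertices from $U_0$. Each therefore omits at most $0.001s$ vertices of $G$.

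### 5.1. Choosing the core

Let $W\subseteq U_0$ and $x\notin W$. An *anchor* of $x$ in $W$ is a triple $(u,w,w')$ of distinct vertices of $W$ such that $xu$ and $ww'$ are edges of the same color. Its *value* is $f(u)+f(w)+f(w')$. Call $x$ *anchored* for $W$ if it has $300$ pairwise disjoint anchors in $W$, and *loose* for $W$ otherwise.

If $x$ is loose, delete from $W$ the vertices of a maximal family of disjoint anchors. This removes fewer than $900$ vertices and leaves a set $W_x$ such that
$$\text{no color on an edge from }x\text{ to }W_x\text{ appears in }G[W_x].\tag{4}$$

If no vertex is loose for $U_0$, put $U=U_0$. Otherwise choose a loose vertex $x$ and put $U=(U_0)_x$. Restrict $f$ to $U$, and set
$$A=f(U\cap V_1),\qquad B=f(U\cap V_2).$$
Define $\Gamma_0$ as in Lemma 6. We have $0.999s\le|A|\le s$ and $t-0.001s\le|B|\le t$, so $0.99|A|\le|B|\le3.1|A|$. By compatibility, $|A+B|$ is at most one more than the number of colors in $G[U]$.

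In the first case,
$$|A+B|\le t+1.1s+1\le|B|+1.11|A|.$$
In the second case, (4) excludes at least $0.999s$ colors from $G[U]$, so
$$|A+B|\le t+0.101s+1\le|B|+0.11|A|.$$
From now on, "anchored" and "loose" refer to $U$. Lemma 6 gives
$$|B|\ge0.3|\Gamma_0|,\qquad\text{and}\qquad|B|\ge0.6|\Gamma_0|\ \text{ if a loose vertex exists}.\tag{5}$$

Call a vector $D$ *popular* if $|B\cap(B+D)|>18$.

**Claim 1.** Let $\Gamma'\supseteq\Gamma_0$ be an $\mathbb F_2$-space with $|B|\ge0.3|\Gamma'|$. Among any four distinct elements of a coset of $\Gamma'$, some two have a popular sum.

*Proof.* The four corresponding translates of $B$ lie in one coset of $\Gamma'$. If no sum were popular, their union would have size at least $4|B|-108>|\Gamma'|$. ∎

**Claim 2.** Let $F$ be an even edge set with $\partial F\subseteq U$, and let $D=\sigma(\partial F)$. Then $D\in\Gamma_0$. If in addition $F$ is a linear forest with at most nine vertices, then $D$ is zero or unpopular, and $D=0$ whenever a loose vertex exists.

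*Proof.* Since $|F|$ is even, $\partial F$ meets each of $V_1,V_2$ in an even number of vertices. Hence $D\in\Gamma_0$.

Let $F$ be a linear forest with at most nine vertices, and suppose $D$ is nonzero and popular. At least $19$ ordered pairs $(y,z)$ in $U$ satisfy $f(y)+f(z)=D$, and at most $18$ of them meet $F$. Choose one that does not. The vertex $y$, the components of $F$, and the vertex $z$ form a chain with joint sum zero, contrary to Proposition 4.

If a loose vertex exists, then (5) makes every element of $\Gamma_0$ popular, since $2|B|-|\Gamma_0|>18$. ∎

### 5.2. Labeling the remaining vertices

**Anchored vertices.** Let $x$ be anchored. Two disjoint anchors of $x$ give an even linear forest on seven vertices: a two-edge path centered at $x$, and two further edges. The labels of its ends sum to the sum of the two anchor values.

By Claim 2, the values of $300$ disjoint anchors lie in one coset of $\Gamma_0$, and any two distinct values have an unpopular sum. By Claim 1 there are at most three distinct values. Fix $100$ disjoint anchors with a common value, and define $f(x)$ to be that value.

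**Loose vertices.** Let $x,y$ be distinct loose vertices. A *rung* for $x,y$ is a pair $\{x^d,y^d\}\subseteq U$, where $d$ is a color appearing at both.

Put $W=U_x\cap U_y$. The graph $G[W]$ uses at least $t-0.001s-1$ colors, so at most $1.101s+1$ colors are absent from it. By (4), each of $x,y$ has at least $0.999s$ of these absent colors on its edges to $W$. Thus more than $0.8s$ colors give rungs. Each vertex lies in the rungs of at most two colors, so we can fix $100$ disjoint rungs for $x,y$.

Two of these rungs give an even linear forest, consisting of two-edge paths centered at $x$ and at $y$. By Claim 2, all $100$ rungs have the same label sum. Call it $g(x,y)$.

Given three loose vertices $x,y,z$, choose pairwise disjoint rungs from the three fixed families. They give an even linear forest on nine vertices, consisting of two-edge paths centered at $x,y,z$. Claim 2 yields
$$g(x,y)+g(y,z)+g(x,z)=0.$$

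If loose vertices exist, fix one of them, $x_0$, and adjoin a new basis vector $\xi$ to $\Gamma$. Put $f(x_0)=\xi$, and put $f(x)=\xi+g(x_0,x)$ for every other loose $x$. Then $f(x)+f(y)=g(x,y)$ for all distinct loose $x,y$.

The labeling $f$ is now defined on all of $V$.

**Claim 3.** Every chain with at most ten vertices has nonzero joint sum. In particular, $f$ is injective on $V$.

*Proof.* Suppose the joint sum is zero. Its $\xi$-coordinate shows that the number of loose joints is even, so we can pair them up. Apply the following operations one at a time, always using new vertices.

- For each anchored joint $x$, take a fixed anchor $(u,w,w')$. Extend the path at $x$ by the edge $xu$, and insert $ww'$ as a new inner path of the chain.
- For each pair $x,y$ of loose joints, take a fixed rung $\{x^d,y^d\}$. Extend at $x$ and at $y$ by the two edges of color $d$.

The chain never has more than $40$ vertices, so one of the $100$ disjoint choices is always available. Each operation preserves evenness and the joint sum. At the end all joints lie in $U$, contrary to Proposition 4. ∎

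### 5.3. Making the labeling compatible

Define the vector space
$$\Gamma'=\Gamma_0+\{\sigma(\partial F):F\subseteq E\text{ is even}\}.$$

Suppose $F$ is even and $\partial F$ contains an even number of loose vertices. Pair these up. Add to $F$, modulo $2$, the two edges belonging to a fixed rung for each pair. Also add the two edges belonging to a fixed anchor for each anchored vertex of $\partial F$. The result is an even set $F'$ with $\partial F'\subseteq U$ and $\sigma(\partial F')=\sigma(\partial F)$. By Claim 2, $\sigma(\partial F)\in\Gamma_0$.

Thus $\Gamma'=\Gamma_0$ if there are no loose vertices, and $|\Gamma'|\le2|\Gamma_0|$ in any case. By (5),
$$|B|\ge0.3|\Gamma'|.\tag{6}$$

A *conflict* is a set $F$ of two edges with the same color. Its *defect* is $\sigma(\partial F)\in\Gamma'$.

**Claim 4.** At most one nonzero vector occurs as a defect.

*Proof.* Suppose conflicts $F_1,F_2$ have distinct nonzero defects $D_1,D_2$. Each conflict is a matching, so $F_1\triangle F_2$ has maximum degree at most two. If it contained a cycle, that cycle would consist of all four edges. Then $\partial F_1=\partial F_2$, contradicting $D_1\ne D_2$.

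So each of $D_1$, $D_2$ and $D_1+D_2$ equals $\sigma(\partial F)$ for an even linear forest $F$ with at most eight vertices. By (6) and Claim 1, applied to $0,D_1,D_2,D_1+D_2$, one of these three vectors is popular. As in Claim 2, write it as $f(y)+f(z)$ with $y,z$ outside the corresponding forest. This gives a chain with at most ten vertices and joint sum zero, contrary to Claim 3. ∎

If all defects are zero, then $f$ is injective and compatible, and we are done. Otherwise let $D$ be the unique nonzero defect, arising from a conflict $\{uv,u'v'\}$. The labeling $f$ modulo $\langle D\rangle$ is compatible. It remains to show that it is injective.

Suppose $f(y)+f(z)=D$. If $\{y,z\}=\{u,v\}$, then $f(u')=f(v')$, contrary to Claim 3. Likewise $\{y,z\}\ne\{u',v'\}$.

We can therefore arrange the two edges in a chain that starts at $y$ and ends at $z$, using $y$ or $z$ as a single-vertex path if it lies on neither edge. The set of joints is $\{u,v,u',v'\}\triangle\{y,z\}$, so the joint sum is $D+D=0$. This contradicts Claim 3.

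Hence $V$ has an injective compatible labeling, and the coloring is a spec. ∎

## 6. Consequences

**Proof of Theorem 1.** An optimal pec of $K_n$ has at most $\hat p(K_n)<2n$ colors. An optimal pec of $K_{s,t}$ has at most $s\circ t\le s+t-1$ colors. In the stated ranges, Theorem 2 shows that these colorings are specs, and hence optimal specs. The values and the classification now follow from the results of [2, 3, 4] quoted in Section 1. ∎

Mubayi asked whether $K_{2^m}$ has a pec with $(1+o(1))2^m$ colors that is far from the canonical coloring [3, Section 7]. It does not.

**Corollary 7.** Let $n=2^m\ge2^{80}$ and $0\le j<2n/3$. Every pec of $K_n$ with $n-1+j$ colors arises from the canonical coloring by splitting at most $j$ color classes. In particular, it can be made canonical by recoloring at most $jn/2$ edges.

*Proof.* Section 5 gives an injective compatible labeling. Translate it so that its image $A$ contains $0$, and let $H$ be the span of $A$. Then $|A+A|\le n+j<\frac53n$, so $A+A=H$ by Lemma 5(a). Since $|H|$ is a power of two with $n\le|H|<2n$, we have $A=H$.

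Compatibility now says that the coloring refines the canonical coloring on $H$. There are $j$ extra colors, so at most $j$ classes are split. Each class has $n/2$ edges. ∎

Theorem 3 also gives exact values outside the range $t\le3s$.

**Corollary 8.** As $m\to\infty$, the proportion of pairs $(s,t)\in\{1,\dots,2^m\}^2$ with $p(K_{s,t})=s\circ t$ tends to $1$.

*Proof.* Almost all pairs have $\min(s,t)\ge2^m/m$. For these, apply Theorem 3 to an optimal pec with $\mu=\min(s,t)$ and $k=s+t$. Then $r=O(m^2)$, so for some integer $q=O(m^{10})$ depending only on $m$,
$$(s-q)\circ(t-q)\le p(K_{s,t})\le s\circ t.$$

Let $h_i$ be the $i$th term in (1), and let $a_i,b_i$ be the binary digits of $s-1,t-1$. Then
$$h_{i+1}-h_i=2^i(1-a_i-b_i).$$
If $a_j=b_j=1$, it follows that $h_{j+1}<h_i$ for all $i\le j$. In that case $s\circ t=\min_{i>j}h_i$, which depends only on the digits above position $j$.

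Almost all pairs have such a position $j\ge m/2$. For almost all pairs, subtracting $q$ from $s-1$ and $t-1$ changes no digit in a position at least $m/2$. When both conditions hold, $(s-q)\circ(t-q)=s\circ t$. ∎

**Remark.** The constant $2.1$ for $K_n$ in Theorem 2 cannot be made arbitrarily large. Section 2 of [3] gives a pec of an eight-vertex graph that is not a spec. Place it beside an optimal spec of $K_{n-8}$, using disjoint palettes, and give every remaining edge of $K_n$ its own new color. A parity path would have to lie in one of the two pieces. So this is a pec of $K_n$ with at most $10n$ colors that is not a spec.
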